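\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{amsthm}
\usepackage{fullpage}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{\vspace{-0.5in} The minimum degree threshold for spanning trees with few branch vertices in $2$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.5in}

\begin{abstract}
By Dirac's Theorem, an $n$-vertex graph with minimum degree at least $(n-1)/2$ has a hamiltonian path, that is, a spanning tree with no {\em branch vertex} (vertex of degree at least $3$). In a connected graph, a smaller degree still forces a spanning tree with few branch vertices: DeBiasio and Lo proved that the threshold for at most $s$ branch vertices is $(\frac1{s+3}+o(1))n$. Kim, Kostochka and Luo asked how such thresholds depend on connectivity, in the case of spanning subgraphs with one branch vertex.

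We determine the threshold in $2$-connected graphs for every $s\geq 1$: it is $(\frac1c+o(1))n$, where $c=\lceil \frac{4s+8}{3}\rceil$. The extremal graphs combine small cuts with unbalanced bipartite subgraphs. We also give bounds for higher connectivity. The proof has two new ingredients. The first is that any $m\geq 2$ vertices of a $2$-connected graph lie in a tree with at most $\lfloor m/2\rfloor-1$ branch vertices. The second is an improved bound in a problem of DeBiasio and Lo on covering a bipartite graph by edges and few stars.
\end{abstract}

\section{Introduction}

\subsection{Terminology and known results}

We write $d(v)$ for the {\em degree} of a vertex $v$ and $\delta(G)$ for the {\em minimum degree} of a graph $G$. A {\em branch vertex} of a tree is a vertex of degree at least $3$, and a {\em spider} is a tree with at most one branch vertex.

Dirac's Theorem~\cite{D1} implies that an $n$-vertex graph $G$ with $\delta(G)\geq (n-1)/2$ has a spanning tree without branch vertices. Below this degree $G$ can be disconnected, but if we assume connectivity, then spanning trees close to a path survive. Gargano, Hammar, Hell, Stacho and Vaccaro~\cite{GHHSV} found a spanning spider in each connected graph with $\delta(G)\geq (n-1)/3$. Chen, Ferrara, Hu, Jacobson and Liu~\cite{CFHJL} strengthened this to a spanning {\em broom}, a spider with at most one leg longer than an edge. For $2$-connected graphs, Kim, Kostochka and Luo~\cite{KKL} gave a sharp Ore-type condition for a spanning {\em jellyfish}, a cycle with pendant edges at one vertex. They asked how the minimum degree threshold for jellyfish, and for their subdivisions, changes as the connectivity grows.

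We study the effect of connectivity for any number of branch vertices. Let $\theta_k(s)$ be the infimum of the numbers $\theta$ such that, for large $n$, every $k$-connected $n$-vertex graph $G$ with $\delta(G)\geq \theta n$ has a spanning tree with at most $s$ branch vertices. The case $k=1$ was the subject of a problem of Flandrin, Kaiser, Ku\v{z}el, Li and Ryj\'a\v{c}ek~\cite{FKKLR} and a conjecture of Ozeki and Yamashita~\cite{OY}. It was settled as follows.

\begin{thm}[DeBiasio and Lo~\cite{DL}]\label{DLthm}
For every $s\geq 1$, we have $\theta_1(s)=\frac{1}{s+3}$.
\end{thm}

The extremal graph in~\cite{DL} has a cut vertex for each branch vertex that it forces. Another example in~\cite{DL}, made of unbalanced bipartite graphs, yields $\theta_k(s)\geq \frac1{2s+2}$ for all $k$. To our knowledge, for $k\geq2$ nothing better than $\frac1{2s+2}\leq\theta_k(s)\leq\frac1{s+3}$ was known. Our main result determines $\theta_2(s)$ for all $s$, and for $s\geq 3$ the answer is neither of these bounds.

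\begin{thm}\label{main}
Let $s\geq 1$, $c=\lceil \frac{4s+8}{3}\rceil$ and $\varepsilon>0$. If $n$ is sufficiently large, then every $2$-connected $n$-vertex graph $G$ with $\delta(G)\geq (\frac1c+\varepsilon)n$ has a spanning tree with at most $s$ branch vertices. For infinitely many $n$, some $2$-connected $n$-vertex graph $G$ with $\delta(G)\geq \frac nc-1$ has no such tree. Thus $\theta_2(s)=\frac1c$.
\end{thm}

For higher connectivity we prove the following bounds.

\begin{thm}\label{higher}
Let $k,s\geq 1$.
\begin{enumerate}
\item[(a)] We have $1/\theta_k(s)\leq \min\left\{2s+2,\; s+3+(k-1)\left\lceil \frac{s-1}{k+1}\right\rceil\right\}$.
\item[(b)] If $k\geq 2s$, then $1/\theta_k(s)\geq \left\lfloor \frac{7(s+1)}{4}\right\rfloor$.
\end{enumerate}
\end{thm}

So no fixed connectivity brings the threshold down to $\frac{1}{2s+2}$ for all $s$. For two branch vertices, Theorems~\ref{main} and~\ref{higher}(a) give a complete answer.

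\begin{cor}
For every $k\geq 2$, we have $\theta_k(2)=\frac16$.
\end{cor}

Here are the examples for Theorem~\ref{higher}(a). Let $D\geq k$. A {\em piece} is a copy of $K_D$ or of $K_{D,D+1}$. Its {\em ports} are all of its vertices in the first case, and the vertices of the smaller part in the second. To {\em attach} a piece to a set $X$ is to join all its ports to all of $X$. Suppose a bipartite piece is attached in this way, and root a spanning tree in $X$. The $D+1$ vertices of the larger part have their parents among the $D$ ports, so some port is a branch vertex. Hence attaching $s+1$ bipartite pieces to one $k$-set gives a $k$-connected graph with minimum degree $D$ and $(2s+2)D+s+1+k$ vertices, in which every spanning tree has more than $s$ branch vertices.

For $s\geq 2$, let $j=\lceil \frac{s-1}{k+1}\rceil$ and $q=s+1-j$, so that $q\leq kj+2$. Take disjoint $k$-sets $X_1,\ldots,X_j$ and join $X_i$ completely to $X_{i+1}$ for all $i<j$. Attach $k$ pieces to each $X_i$, one more piece to $X_1$, and one more piece to $X_j$. Let exactly $q$ of these $kj+2$ pieces be bipartite. The resulting graph $G$ is $k$-connected, has $\delta(G)\geq D$, and has $(s+3+(k-1)j)D+q+kj$ vertices. Each $G-X_i$ has $k+2$ components, while deleting $k$ vertices of degree at most $2$ from a tree leaves at most $k+1$ components. So every spanning tree has a branch vertex in each $X_i$ and in each bipartite piece, which makes $j+q=s+1$ in all. This proves Theorem~\ref{higher}(a). For $k=2$ we have $s+3+j=\lceil \frac{4s+8}{3}\rceil$, so these examples (the first one when $s=1$) also prove the sharpness in Theorem~\ref{main}.

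One step in our proof needs no degree condition.

\begin{thm}\label{terminals}
Any $m\geq 2$ vertices of a $2$-connected graph lie in a subtree with at most $\lfloor m/2\rfloor-1$ branch vertices.
\end{thm}

\begin{rem}
This bound is attained: in the second example with $k=2$ and $q=0$, take one vertex from each piece. It cannot be obtained by bounding the number of leaves, as is done for specified vertices in~\cite{Ha}, since a tree containing the larger part of $K_{2,m}$ has at least $m-1$ leaves.
\end{rem}

\bigskip
We follow the plan of DeBiasio and Lo~\cite{DL}: split the graph into robust parts, cover each part using few branch vertices, and link the parts. Their bounds for covering and for linking are both too weak for Theorem~\ref{main}. After some preliminaries, we improve the linking in Section~\ref{secterm} by proving Theorem~\ref{terminals}. In Section~\ref{secstars} we show how to choose few branch vertices inside a part. Section~\ref{secrobust} turns this choice into a spanning tree of the part; here we use absorption, but not the regularity lemma. Theorems~\ref{main} and~\ref{higher}(b) are proved in Section~\ref{secproof}.

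\section{Preliminaries}

For a vertex $v$ and vertex sets $X,Y$, let $d(v,X)$ be the number of neighbors of $v$ in $X$, let $N(X)=\bigcup_{v\in X}N(v)$, and let $e(X,Y)=\sum_{v\in X}d(v,Y)$. A single vertex counts as a path. We will use the increasing function
\[
\nu(0)=1,\qquad \nu(t)=2t \ \text{ for } 1\leq t\leq 3,\qquad \nu(t)=\tfrac{7t}{4}\ \text{ for } t\geq 4.
\]

\begin{thm}[Dirac~\cite{D2}]\label{diraccycle}
For $k\geq 2$, any $k$ vertices of a $k$-connected graph lie on a cycle.
\end{thm}

\begin{thm}[Dirac~\cite{D3}, Plummer~\cite{P}]\label{minimal}
If $G$ is $2$-connected and $G-e$ is not $2$-connected for any edge $e$, then every cycle of $G$ contains a vertex of degree $2$.
\end{thm}

\begin{definition}
An $n$-vertex graph $H$ is {\bf $(\eta,\alpha)$-robust} if $\delta(H)\geq \eta n$ and $e(X,\overline X)\geq \alpha|X||\overline X|$ for every $X\subseteq V(H)$, where $\overline X=V(H)\setminus X$.
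\end{definition}

The next statement is \cite[Lemma 3.4]{DL} with the constants simplified.

\begin{thm}[DeBiasio and Lo~\cite{DL}]\label{partition}
For every integer $c\geq 2$ and all $\varepsilon,\beta>0$ there is $\alpha>0$ such that the following holds. Every $n$-vertex graph $G$ with $\delta(G)\geq(\frac1c+\varepsilon)n$ has a vertex partition $V_1,\ldots,V_m$ such that for each $i$, we have $|V_i|>n/c$, the graph $G[V_i]$ is $(2^{-c}/c,\alpha)$-robust, and all but at most $\beta|V_i|$ vertices $v\in V_i$ satisfy $d(v,V_i)\geq (1+\varepsilon)n/c$.
\end{thm}

We also need a form of the Connecting Lemma of DeBiasio and Nelsen~\cite{DN}. We include the short proof.

\begin{lemma}\label{walks}
For all $0<\eta,\alpha\leq 1$ there are $L$ and $\lambda>0$ with the following property. If $u,v$ are vertices, possibly equal, of an $(\eta,\alpha)$-robust $n$-vertex graph, then for some $2\leq \ell\leq L$ there are at least $\lambda n^{\ell-1}$ walks of length $\ell$ from $u$ to $v$.
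\end{lemma}

\begin{proof}
Let $\gamma=\alpha\eta/2$, $R_1=N(u)$ and $R_{j+1}=R_j\cup\{w: d(w,R_j)\geq \gamma n\}$. Let $\lambda_1=1$ and $\lambda_{j+1}=\gamma\lambda_j/j$. By induction and the pigeonhole principle, each $w$ with $d(w,R_j)\geq\gamma n$ is reached from $u$ by at least $\lambda_{j+1}n^{\ell-1}$ walks of length $\ell$, for some $2\leq\ell\leq j+1$.

If $|\overline{R_j}|\geq \eta n/2$, then $e(R_j,\overline{R_j})\geq 2\gamma n|\overline{R_j}|$, and so $|R_{j+1}\setminus R_j|\geq \gamma|\overline{R_j}|\geq\gamma\eta n/2$. Thus $|\overline{R_j}|<\eta n/2$ for some $j\leq 1+2/(\gamma\eta)$. For this $j$ we have $d(v,R_j)\geq \gamma n$.
\end{proof}

Let $n$ be large and $u\neq v$. Only $O(n^{\ell-2})$ of these walks are not paths, and at most $L|X|n^{\ell-2}$ of them have an interior vertex in a given set $X$. Therefore
\begin{equation}\label{avoid}
\textit{if $|X|\leq \tfrac{\lambda n}{2L}$, then some $u,v$-path of length $\ell$ has no interior vertex in $X$.}
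\end{equation}

\section{Trees through specified vertices}\label{secterm}

\begin{proof}[Proof of Theorem~\ref{terminals}]
Let $G$ and $U\subseteq V(G)$ form a counterexample with $m=|U|$ minimum, and subject to this, with $|V(G)|+|E(G)|$ minimum. Any three vertices lie on a path: take a cycle through two of them and a shortest path from the third to this cycle. So $m\geq 4$.

\begin{claim}\label{common}
No two vertices of $U$ have a common neighbor.
\end{claim}

\begin{proof}
Suppose that $u_1,u_2\in U$ are adjacent to $x$. By minimality, $U\setminus\{u_1,u_2\}$ lies in a tree $T$ with at most $\lfloor m/2\rfloor-2$ branch vertices, and $T$ misses $u_1$ or $u_2$. If $x\in V(T)$, join to $x$ each $u_i$ that is not in $T$. Otherwise, let $Q$ be a shortest path from $V(T)$ to $\{u_1,u_2\}$ in the connected graph $G-x$, and say that $Q$ ends at $u_1$. Then $u_2\notin V(T)\cup V(Q)$, and we add to $T$ the path $Q$ followed by $u_1xu_2$. In both cases we obtain a tree containing $U$ with at most one new branch vertex, a contradiction.
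\end{proof}

Suppose that $v\notin U$ has exactly two neighbors $a,b$. Delete $v$, and add the edge $ab$ if it is absent. The new graph is smaller and $2$-connected, so it has a suitable tree. Replacing $ab$ by $avb$ if necessary gives a suitable tree in $G$. Hence every vertex of degree $2$ is in $U$.

By minimality, $G-e$ is not $2$-connected for any edge $e$. So by Theorem~\ref{minimal}, the vertices of degree at least $3$ induce a forest $F$. If $F$ is nonempty, let $x$ be a vertex of $F$ with at most one neighbor in $F$; otherwise let $x$ be any vertex. Then $x$ has two neighbors of degree $2$, contradicting Claim~\ref{common}.
\end{proof}

\section{Choosing the branch vertices inside a part}\label{secstars}

Inside a robust part, branch vertices are needed because of sets that violate Hall's condition. In this section we show that the neighborhoods of a few vertices meet all such sets.

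\subsection{A lemma on bipartite graphs}

\begin{lemma}\label{stars}
Let $t\geq 0$ be an integer and $D>0$. Consider a bipartite graph with parts $A,B$ such that $|B|\leq |A|$ and $|A|+|B|<\nu(t+1)D$. Suppose that some nonempty subsets of $A$ are called {\bf bad}, and that
\begin{enumerate}[label={\rm (B\arabic*)}]
\item\label{B1} for each bad set $U$ there is $T\subseteq B$ with $|T|\leq |U|$ and $e(U,T)\geq D|U|$, and
\item\label{B2} if $A'\subseteq A$ contains a bad set, then $e(A',B)\geq D|A'|$.
\end{enumerate}
Then there is $S\subseteq B$ with $|S|\leq t$ such that $A\setminus N(S)$ contains no bad set.
\end{lemma}

\begin{proof}
Suppose that $A\setminus N(S)$ contains a bad set whenever $|S|\leq t$. Let $a=|A|/D$ and $b=|B|/D$. We will show that $a+b\geq\nu(t+1)$.

In \ref{B1} we have $|U|\geq |T|\geq D$, and some vertex of $T$ has at least $D$ neighbors in $U$. In particular $a\geq b\geq 1$, which settles the case $t=0$. Together with \ref{B2}, this also shows that if $A'$ contains a bad set, then some vertex of $B$ has at least $D\max\{1,|A'|/|B|\}$ neighbors in $A'$. Starting from $A$, we can delete the neighborhood of such a vertex $t+1$ times. The sizes of the remaining sets, divided by $D$, are numbers $a=a_0>a_1>\dots>a_{t+1}\geq 0$ with
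\begin{equation}\label{greedy}
a_i-a_{i+1}\geq \max\{1,a_i/b\}\qquad\text{for } 0\leq i\leq t.
\end{equation}

{\bf Case 1:} $t=1$. Then $a-a/b\geq a_1\geq 1$. So $(a-1)(b-1)\geq 1$, and $a+b\geq 4$.

{\bf Case 2:} $t\geq 3$. By \eqref{greedy}, and since $1+\ln r\leq \ln\frac74+\frac{4r}7\leq\frac47(1+r)$ for all $r>0$,
\[
t+1\leq\int_0^a\frac{dx}{\max\{1,x/b\}}=b\left(1+\ln\frac ab\right)\leq\frac47(a+b).
\]

{\bf Case 3:} $t=2$. Let $U$ be a smallest bad set, and let $T$ be given by \ref{B1}. For all $v,w\in B$, some bad set avoids $N(v)\cup N(w)$, so
\begin{equation}\label{two}
|N(w)\setminus N(v)|\leq |A|-|T|-d(v).
\end{equation}
Let $|T|=pD$, let $xD$ be the average degree of the vertices of $T$, and put $z=a-p-x$. Then $p\geq 1$. For each $v$, some $w$ makes the left side of \eqref{two} at least $D$. Averaging over $v\in T$ gives $z\geq 1$.

For $v\in T$, apply \ref{B2} to $A\setminus N(v)$ and use \eqref{two} for the vertices $w\in B\setminus T$. This gives
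\begin{equation}\label{count}
D(|A|-d(v))\leq \sum_{w\in T}\bigl(d(w)-|N(v)\cap N(w)|\bigr)+(|B|-|T|)\bigl(|A|-|T|-d(v)\bigr).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\sum_{v,w\in T}|N(v)\cap N(w)|=\sum_{u\in A}d(u,T)^2\geq \frac{e(U,T)^2}{|U|}\geq D^2|T|.
\]
So averaging \eqref{count} over $v\in T$ and dividing by $D^2$ yields $z+p\leq px-1+(b-p)z$. With $y=b-p-1$, this says that $x\geq 1+(1-yz)/p$. Hence
\[
a+b=x+y+z+2p+1\geq y+z+2p+2+\frac{1-yz}{p}.
\]
If $y>1$, then $a\geq b>3$ and we are done. Otherwise $-1\leq y\leq 1$, and the last expression is linear in $y$. At $y=1$ it equals $2p+4+(z-1)(1-1/p)\geq 6$. At $y=-1$ it is at least $2+2p+2/p\geq 6$. Thus $a+b\geq 6$.
\end{proof}

\begin{rem}\label{problem}
Suppose that a bipartite graph with parts $A,B$ and $n$ vertices has a matching covering $B$. DeBiasio and Lo~\cite[Lemma 4.2]{DL} showed, also by a greedy choice, that degree $n/(\sqrt s+1)^2$ on $A$ forces a spanning forest consisting of edges and at most $s$ larger stars. They noted that about $n/(2s+2)$ is necessary and asked for the correct value \cite[Problem 4.6]{DL}. Lemma~\ref{stars} shows that any degree greater than $n/\nu(s+1)$ is enough. Indeed, call $U$ bad if $|N(U)|<|U|$. Then some matching covers $A\setminus N(S)$, so by the Mendelsohn--Dulmage Theorem one matching covers both this set and $B$, and we join the uncovered vertices to $S$. This shows that $n/6$ is the correct value for $s=2$, up to an additive constant. For large $s$, it reduces the ratio between the two bounds from $2$ to $8/7$.
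\end{rem}

\subsection{Deficient sets}

We will apply Lemma~\ref{stars} to a weighted version of Hall's condition.

\begin{definition}
Given a graph $J$ and $M>0$, let $\Gamma(U)=\sum_{v\in V(J)}\min\{1,d(v,U)/M\}$ for $U\subseteq V(J)$. The set $U$ is {\bf $M$-deficient} if $\Gamma(U)<|U|$.
\end{definition}

The function $\Gamma$ is submodular, since each summand is a concave function of $d(v,U)$. Also, for all $U,W\subseteq V(J)$,
\begin{equation}\label{gamma}
\Gamma(U)\leq |W|+e(U,\overline W)/M,\quad\text{with equality for } W=B(U):=\{v: d(v,U)\geq M\}.
\end{equation}

\begin{lemma}\label{centers}
Let $J$ be a graph on $N<\nu(t+1)D$ vertices, and let $0<M\leq\delta(J)$. Suppose that $\sum_{u\in U}d(u)\geq D|U|+MN$ whenever $|U|\geq\delta(J)$. Then there are sets $S$ and $Y\subseteq N(S)\setminus S$ such that $|S|\leq t$ and $V(J)\setminus Y$ has no $M$-deficient subset.
\end{lemma}

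\begin{proof}
We may assume that $J$ has a deficient set. Let $f(U)=|U|-\Gamma(U)$, let $A$ be a smallest set maximizing $f$, and let $B=B(A)$. Then $|B|\leq\Gamma(A)<|A|$.

We first show that $A\cap B=\emptyset$. Let $A_0=A\setminus B$ and $B_0=B\setminus A$. Then $|A_0|-|B_0|=|A|-|B|$ and
\[
e(A_0,\overline{B_0})=e(A_0,\overline B)+e(A\cap B,A_0)\leq e(A,\overline B).
\]
By \eqref{gamma}, $f(A_0)\geq f(A)$, so $A_0=A$.

If $|U|\leq\delta(J)$, then $\Gamma(U)\geq\sum_v d(v,U)/\delta(J)\geq |U|$. So deficient sets have more than $\delta(J)$ vertices. Every $U\subseteq A$ with $|U|\geq \delta(J)$ satisfies $B(U)\subseteq B$ and
\[
e(U,B(U))\geq\sum_{u\in U}d(u)-MN\geq D|U|.
\]
Thus the deficient subsets of $A$ satisfy \ref{B1}, with $T=B(U)$, and \ref{B2}. Let $S\subseteq B$ be given by Lemma~\ref{stars}, and put $Y=A\cap N(S)$. If $U\subseteq V(J)\setminus Y$ were deficient, then submodularity of $\Gamma$ would give
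\[
f(U\cap A)\geq f(U)+f(A)-f(U\cup A)\geq f(U)>0.
\]
Then $U\cap A$ would be a deficient subset of $A\setminus N(S)$, a contradiction.
\end{proof}

\begin{lemma}\label{paths}
Let $\beta,\zeta>0$ and let $n$ be sufficiently large. Let $J$ be a graph with at most $n$ vertices. Let $S,Y\subseteq V(J)$ be disjoint sets such that $|S|\leq\zeta n$ and $V(J)\setminus Y$ has no $\beta n$-deficient subset. Then $V(J)$ can be partitioned into paths $Q_w$ $(w\in Y)$ and at most $4\zeta n$ other paths, so that each $Q_w$ ends at $w$ and avoids $S$.
\end{lemma}

\begin{proof}
Let $K=2/(\beta\zeta)$. Form a digraph by keeping each ordered pair $(u,v)$ with $uv\in E(J)$ and $u\notin Y$ as an arc, independently with probability $K/n$. If $U\subseteq V(J)\setminus Y$ and $|W|\leq |U|-\zeta n$, then $e(U,\overline W)\geq\beta\zeta n^2$ by \eqref{gamma}. So the probability that no arc goes from $U$ to $\overline W$ is at most $e^{-2n}$. There are at most $4^n$ pairs $(U,W)$. Also, the expected number of directed cycles of length at most $1/\zeta$ is bounded by a constant. Hence we may fix an outcome with at most $\zeta n$ such cycles, in which every $U\subseteq V(J)\setminus Y$ has more than $|U|-\zeta n$ out-neighbors.

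By the defect form of Hall's Theorem, there is a set of arcs with distinct tails and distinct heads, whose tails include all but at most $\zeta n$ vertices of $V(J)\setminus Y$. These arcs split $V(J)$ into directed paths and at most $2\zeta n$ directed cycles. Delete one arc from each cycle, and delete the arcs with tails in $S$. Now $V(J)$ is split into directed paths, each vertex of $Y\cup S$ is the last vertex of its path, and at most $4\zeta n$ paths have their last vertex outside $Y$.
\end{proof}

\section{Spanning trees in robust graphs}\label{secrobust}

In this section we prove the following lemma.

\begin{lemma}\label{cover}
For every integer $t\geq 0$ and all $\eta,\varepsilon>0$ there is $\beta>0$ such that the following holds for every $\alpha>0$ and all sufficiently large $n$. Let $H$ be an $(\eta,\alpha)$-robust $n$-vertex graph in which all but at most $\beta n$ vertices have degree at least $(1+\varepsilon)n/\nu(t+1)$. Let $Z\subseteq V(H)$ with $|Z|\leq\sqrt n$, and let $x,y$ be distinct vertices outside $Z$. Then $H-Z$ has a spanning tree with at most $t$ branch vertices in which $x$ and $y$ are leaves.
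\end{lemma}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The separate treatment of nearly bipartite graphs follows DeBiasio and Nelsen~\cite{DN}. Fix $\beta$ small in terms of $t,\eta,\varepsilon$. The constants $L,\lambda$ below depend on $\eta,\alpha,\beta$. We take $\rho$ small in terms of all of these, put $\sigma=\rho^3$ and $\zeta=\sigma^{L+2}$, and let $n$ be large.

\subsection{Connecting and absorbing}

Let $(V_1,V_2)$ be a maximum cut of $H$, and let $H'$ be the bipartite graph of its edges. For each $X$, the graph $H'$ has at least half of the edges of $H$ between $X$ and $\overline X$, since otherwise moving each vertex of $X$ to the other side would enlarge the cut. So $H'$ is $(\eta/2,\alpha/2)$-robust.

If fewer than $\beta^2n^2$ edges of $H$ lie outside $H'$, we are in the {\bf bipartite case} and put $J=H'$. Otherwise we are in the {\bf nonbipartite case} and put $J=H$. In both cases, $\delta(J)\geq \eta n/2$, and all but at most $3\beta n$ vertices have degree at least $(1+\varepsilon)n/\nu(t+1)-\beta n$ in $J$.

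\begin{claim}\label{parity}
There are $L$ and $\lambda>0$ such that any two vertices $u,v$ are joined in $J$ by at least $\lambda n^{\ell-1}$ walks of length $\ell$, for some $2\leq \ell\leq L$. In the nonbipartite case, the parity of $\ell$ can be prescribed.
\end{claim}

\begin{proof}
Lemma~\ref{walks} applied to $H'$ gives constants $L_0,\lambda_0$ and walks of one parity. In the nonbipartite case, for each edge $ww'\notin E(H')$ concatenate the $u,w$-walks in $H'$, the edge $ww'$, and the $w',v$-walks in $H'$. These walks have the other parity. At least $\beta^2n^2/L_0^2$ edges use the same pair of lengths $(\ell_1,\ell_2)$. They give at least $\beta^2\lambda_0^2L_0^{-2}n^{\ell_1+\ell_2}$ walks of length $\ell_1+\ell_2+1$.
\end{proof}

So \eqref{avoid} holds in $J$ for these lengths. Call a pair of distinct vertices {\bf good} if we are in the nonbipartite case, or if it has one vertex in each of $V_1,V_2$. For a good pair, the length in Claim~\ref{parity} can be taken odd.

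\begin{claim}\label{absorb}
The graph $J-Z-\{x,y\}$ contains a path $P^*$ with at most $\sqrt\rho\, n$ vertices and the following property. If $W\subseteq V(J)\setminus V(P^*)$ is a union of at most $\rho^2n$ disjoint good pairs, then $J$ has a path with vertex set $V(P^*)\cup W$ and the same ends as $P^*$.
\end{claim}

\begin{proof}
Let $(u,v)$ be a good pair, with odd length $\ell=2r+1$ in Claim~\ref{parity}. An {\em absorber} for $(u,v)$ is a sequence $(a_1,a_1',\ldots,a_{2r},a_{2r}')$ of distinct vertices outside $Z\cup\{x,y,u,v\}$ such that $ub_1\ldots b_{2r}v$ is a path for every choice of $b_i\in\{a_i,a_i'\}$. Apply the Cauchy--Schwarz inequality $2r$ times to the $\lambda n^{2r}$ walks, doubling one coordinate each time, and discard the $o(n^{4r})$ sequences with a repeated or forbidden vertex. This shows that $(u,v)$ has at least $\lambda'n^{4r}$ absorbers, where $\lambda'=\lambda^{2^L}/2$.

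For each $1\leq r\leq L/2$, select each sequence of $4r$ vertices independently with probability $\rho n^{1-4r}$. The expected number of intersecting pairs of selected sequences is at most $L^4\rho^2n$. By the inequalities of Markov and Chernoff, there is an outcome with at most $L\rho n$ sequences and at most $2L^4\rho^2n$ intersecting pairs, in which each good pair has at least $\lambda'\rho n/2$ selected absorbers. Discard the sequences that intersect another one or are not absorbers. Each good pair keeps at least $\rho^2n$ absorbers.

From each remaining sequence take the disjoint paths
\[
a_{2i-1}\,a_{2i}\,a'_{2i-1}\quad(1\leq i<r)\qquad\text{and}\qquad a_{2r-1}\,a_{2r}\,a'_{2r-1}\,a'_{2r}.
\]
Using \eqref{avoid}, join all these paths into one path $P^*$ that avoids $Z\cup\{x,y\}$. It has at most $\sqrt\rho\,n$ vertices. To insert a good pair $(u,v)$, take an unused absorber for it and write $a_0=u$. For each $i<r$, replace $a_{2i}$ by $a_{2i-2}$ in the $i$th path. Replace the last path by $a_{2r-1}\,a_{2r-2}\,a'_{2r-1}\,a_{2r}\,v\,a'_{2r}$. Each path keeps its ends, and exactly $u$ and $v$ are added to $P^*$.
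\end{proof}

Let $Z^*=Z\cup V(P^*)\cup\{x,y\}$. By \eqref{avoid}, for any distinct $u,v$ and each length given by Claim~\ref{parity}, there are at least $\lambda n/(4L^2)$ internally disjoint $u,v$-paths of this length with no interior vertex in $Z^*$. Put each vertex outside $Z^*$ into a set $R$ independently with probability $\sigma$. By Chernoff's inequality, we can fix $R$ so that $|R|\leq 2\sigma n$ and
\begin{equation}\label{reservoir}
\textit{in each of these families, at least $\sigma^{L+1}n$ paths have their interior in $R$.}
\end{equation}

In the bipartite case, let $\iota(X)=|X\cap V_1|-|X\cap V_2|$. This function has the same value $\iota_0$ on the vertex sets of all $x,y$-paths in $J$. In this case we add at most $3\sigma n$ vertices outside $Z^*$ to $R$ so that
\begin{equation}\label{balance}
\iota\bigl(V(P^*)\cup R\cup\{x,y\}\bigr)=\iota_0.
\end{equation}

\subsection{Proof of Lemma~\ref{cover}}

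\begin{proof}[Proof of Lemma~\ref{cover}]
Let $J'=J-Z^*-R$. We have deleted at most $\beta n$ vertices, so $\delta(J')\geq\eta n/3$. Put $D=n/\nu(t+1)$ and $M=\beta n$. Since $\beta$ is small, each $U\subseteq V(J')$ with $|U|\geq\eta n/3$ satisfies
\[
\sum_{u\in U}d_{J'}(u)\geq(|U|-3\beta n)\bigl((1+\varepsilon)D-2\beta n\bigr)\geq D|U|+Mn.
\]
So Lemma~\ref{centers} applies to $J'$ and gives sets $S$ and $Y$. Then Lemma~\ref{paths} partitions $V(J')$ into the paths $Q_w$ $(w\in Y)$, which we call {\bf legs}, and at most $4\zeta n$ other paths, which we call {\bf free}. The set $S$ lies on the free paths.

\begin{claim}\label{legs}
In the bipartite case, we can shorten or remove some legs, creating at most $4\zeta n$ new free paths, so that the sum of $\iota$ over the legs equals $\iota(V(J'))$.
\end{claim}

\begin{proof}
The set $(V(J')\cap V_1)\setminus Y$ is not deficient in $J'$, and all its neighbors lie in $V_2$. So it has at most $|V(J')\cap V_2|$ vertices. Together with the symmetric statement, this gives
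\begin{equation}\label{range}
-|Y\cap V_2|\leq\iota(V(J'))\leq |Y\cap V_1|.
\end{equation}
The leg $Q_w$ contributes either $0$ or $\iota(\{w\})$ to the sum. We can switch this contribution at the cost of one new free path. If it is $0$, we keep $w$ as the leg and declare $Q_w-w$ free; otherwise we declare all of $Q_w$ free. So switching can produce every integer sum in the range \eqref{range}, and each switch changes the sum by one. Each free path has $|\iota|\leq 1$, so initially the sum is within $4\zeta n$ of $\iota(V(J'))$. Hence at most $4\zeta n$ switches are needed.
\end{proof}

There are now at most $8\zeta n$ free paths. By \eqref{reservoir} and the choice of $\zeta$, we can greedily join $x$, the path $P^*$, the free paths and $y$ into an $x,y$-path $P$, using connecting paths with interiors in $R$. Let $W=R\setminus V(P)$. In the nonbipartite case, we choose the parity of the last connecting path so that $|W|$ is even. In the bipartite case, $V(H)\setminus Z$ is the disjoint union of $V(P)$, $W$ and the legs, so $\iota(W)=0$ by \eqref{balance} and Claim~\ref{legs}.

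In both cases $W$ splits into good pairs, and $|W|\leq 5\sigma n\leq\rho^2n$. By Claim~\ref{absorb}, we can insert $W$ into $P$. Finally, join the end $w$ of each leg to a neighbor in $S\subseteq V(P)\setminus\{x,y\}$. We obtain a spanning tree of $H-Z$ in which $x,y$ are leaves and all branch vertices are in $S$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{higher}(b)}\label{secproof}

We begin with the part common to both proofs. Fix an integer $c\geq 2$ and $\varepsilon>0$. Let $\beta$ be small enough for Lemma~\ref{cover} with $\eta=2^{-c}/c$ and every $t<c$. Let $n$ be large, let $G$ be an $n$-vertex graph with $\delta(G)\geq(\frac1c+\varepsilon)n$, and take the partition $V_1,\ldots,V_m$ from Theorem~\ref{partition}. For each $i$, let $t_i\geq 0$ be the largest integer with $\nu(t_i)n/c<|V_i|$. Then
\begin{equation}\label{sum}
\sum_{i=1}^m\nu(t_i)<c.
\end{equation}
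In particular, $m<c$ and $t_i<c$. Since $|V_i|\leq\nu(t_i+1)n/c$, Lemma~\ref{cover} applies to $G[V_i]$ with $t=t_i$.

Let $G^+$ be obtained from $G$ by adding new vertices $z_1,\ldots,z_m$ and making each $V_i\cup\{z_i\}$ a clique. For fixed $k$, if $G$ is $k$-connected, then so is $G^+$.

\begin{lemma}\label{link}
If $z_1,\ldots,z_m$ lie in a subtree of $G^+$ with at most $j$ branch vertices, then $G$ has a spanning tree with at most $j+\sum_i t_i$ branch vertices.
\end{lemma}

\begin{proof}
If $m=1$, apply Lemma~\ref{cover} directly. Otherwise, choose such a subtree $T$ with the fewest vertices. Its leaves are among the $z_i$. So the $z_i$ and the branch vertices cut $T$ into at most $2m$ paths. None of these paths has three vertices in one $V_i$, since the edge between the first and the last of them would be a shortcut. Hence $T$ has at most $5m^2$ vertices.

Replace each $z_i$ by a vertex of $V_i$ that is not in $T$. Now $T$ has an edge $x_iy_i$ inside each $V_i$, and its edges between different parts belong to $G$. Using \eqref{avoid}, replace all other edges of $T$ that lie inside a part by paths of bounded length in the corresponding graphs $G[V_i]$, with interiors disjoint from each other and from $V(T)$. The new tree $T'$ has bounded order and the same branch vertices.

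For each $i$, apply Lemma~\ref{cover} to $G[V_i]$ with the vertices $x_i,y_i$ and $Z=(V(T')\cap V_i)\setminus\{x_i,y_i\}$. Replace the edge $x_iy_i$ of $T'$ by the resulting tree. This does not change the degrees of $x_i$ and $y_i$, and it adds at most $t_i$ branch vertices. The result is a spanning tree of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sharpness was shown in the introduction. Let $c=\lceil\frac{4s+8}{3}\rceil$ and let $G$ be $2$-connected. By \eqref{sum},
\begin{equation}\label{floors}
\sum_{i=1}^m\lfloor\nu(t_i)\rfloor\leq c-1<\frac{4s+8}{3}.
\end{equation}
We have $\lfloor\nu(t)\rfloor\geq\frac{4t+2}{3}$ for all $t\geq 0$, and $\lfloor\nu(t)\rfloor\geq\frac{4t+4}{3}$ for all $t\geq 2$. Indeed, for $t\leq 4$ the values of $\nu(t)$ are $1,2,4,6,7$, and for $t\geq 5$ we have $\lfloor \nu(t)\rfloor\geq\frac{7t-3}{4}\geq\frac{4t+4}{3}$.

{\bf Case 1:} $m=1$. If $t_1\geq s+1\geq 2$, then $\lfloor\nu(t_1)\rfloor\geq\frac{4s+8}{3}$, contradicting \eqref{floors}. So $t_1\leq s$, and we apply Lemma~\ref{link} with $j=0$.

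{\bf Case 2:} $m\geq 2$. By \eqref{floors}, $4\sum_i t_i+2m<4s+8$. Hence $\sum_i t_i+\lfloor m/2\rfloor-1\leq s$. By Theorem~\ref{terminals} applied to $G^+$, we may use Lemma~\ref{link} with $j=\lfloor m/2\rfloor-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(b)]
Let $c=\lfloor\frac{7(s+1)}{4}\rfloor$ and let $G$ be $2s$-connected. Then $m\leq c-1\leq 2s$. By Theorem~\ref{diraccycle}, the vertices $z_1,\ldots,z_m$ lie on a path in $G^+$. Since $\nu(t)\geq 7t/4$ for all $t$, \eqref{sum} gives $\sum_i t_i\leq s$. Now apply Lemma~\ref{link} with $j=0$.
\end{proof}

\bigskip

{\bf Concluding remarks.}
For $k\geq 3$ and $s\geq 3$ we have not determined $\theta_k(s)$. We conjecture that the examples in the introduction are asymptotically optimal, that is,
\[
\lim_{s\to\infty}s\,\theta_k(s)=\frac{k+1}{2k}\qquad\text{for every } k\geq 1.
\]
Theorems~\ref{DLthm} and~\ref{main} prove this for $k=1$ and $k=2$. The argument of Section~\ref{secproof} reduces the conjecture to two questions. Do any $m\geq2$ vertices of a $k$-connected graph lie in a tree with at most $(m-2)/k$ branch vertices? Does Lemma~\ref{stars} hold with $\nu(t)=2t$ for all $t\geq 1$? For $k\leq 5$, a positive answer to the first question would be enough.

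Our examples leave room for replacing the term $\varepsilon n$ in Theorem~\ref{main} by a constant. In the spirit of~\cite{KKL,OY}, one may also ask whether the minimum degree condition can be relaxed to the assumption that any $\lceil\frac{4s+8}{3}\rceil$ independent vertices have degree sum at least $(1+\varepsilon)n$.

\end{document}
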